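\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\X}{{\bigcirc}}
\newcommand{\G}{\Box}
\newcommand{\F}{\Diamond}
\newcommand{\U}{\mathbin{\mathcal{U}}}
\newcommand{\R}{\mathbin{\mathcal{R}}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\Ruler}{\mathsf{Ruler}}
\newcommand{\Shift}{\mathsf{Shift}}
\newcommand{\blank}{\mathit{blank}}
\newcommand{\NSPACE}{\mathrm{NSPACE}}

\title{A Direct Proof of the Complexity of HyperCTL Model Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
HyperCTL, the temporal logic of Finkbeiner, Rabe, and S\'anchez, relates the executions of a system by quantifying over paths. At alternation depth $k$, its model checking problem is complete for $(k-1)$-fold exponential space. The original proof imports both bounds from quantified propositional temporal logic, where they rest on B\"uchi complementation and on Stockmeyer's yardsticks. In this paper, we give a short proof of both bounds from first principles. The upper bound uses products of automata and a single exponential construction, which serves for negation and until alike. The lower bound uses a two-line recursion built on a counter that is never initialized and never stopped.
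\end{abstract}

\section{Introduction}

Many requirements on a system, such as the absence of information leaks, concern several of its executions at once~\cite{CS10}. Finkbeiner, Rabe, and S\'anchez~\cite{FRS13} showed that such requirements can be written in a temporal logic with path variables and verified automatically. They called the logic HyperCTL; it is now known as HyperCTL*. Their main theorem gives the exact cost of model checking: polynomial space at alternation depth~1, and one more exponential for each further level.

Their proof consists of reductions to and from quantified propositional temporal logic (QPTL). Every exponential, in either direction, comes from a theorem of Sistla, Vardi, and Wolper~\cite{SVW87}. A reader who wants the whole argument must therefore follow the translation into QPTL, the passage to prenex form, the construction and complementation of B\"uchi automata, and the definition of very long intervals by nested counters.

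In this paper we prove the theorem directly, with three lemmas. For the upper bound we use automata that output, at every position, a guess of the truth value of a formula. If the automaton may miss a true instance on some runs, then a path quantifier is just a product with the Kripke structure, wherever in the formula it stands. One application of Ramsey's theorem removes this one-sided error when a negation or an until requires it. For the lower bound we define the \emph{residue classes} modulo a large number $N$. Quantifying over them, we can compare positions at distance $N$. That suffices to increment an $N$-bit counter forever, and the overflows of such counters are exactly the residue classes modulo $N2^N$.

We use three outside results, none of which concerns temporal logic or automata on infinite words. Ramsey's theorem~\cite{Ram30} says that a map from the pairs of natural numbers to a finite set is constant on the pairs of some infinite subset. For constructible $s(n)\geq\log n$, the class $\NSPACE(s)$ is contained in $\mathrm{DSPACE}(s^2)$~\cite{Sav70} and is closed under complement~\cite{Imm88,Sze88}.

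Section~\ref{sect:logic} recalls the logic. Section~\ref{sect:related} compares our proof with earlier ones and names the sources of its ideas. The theorem is stated and proved in Section~\ref{sect:mc}, and Section~\ref{sect:conclusions} concludes.

\section{HyperCTL}
\label{sect:logic}

We follow~\cite{FRS13}, with small changes of notation.

\subsection{Preliminaries: Kripke structures}

Let $K=(S,s_0,\delta,\AP,L)$ be a finite Kripke structure, in which each state $s$ has a nonempty set $\delta(s)\subseteq S$ of successors and a label $L(s)\subseteq\AP$. We write $|K|\geq2$ for its size. A \emph{labeled state} is a pair $(s,P)$, where $P$ is a set of propositions of $K$ or of the formula at hand, and $P\cap\AP=L(s)$. Propositions outside $\AP$ are thus unconstrained. A \emph{path} $\pi$ is an infinite sequence of labeled states that follows $\delta$; it may start anywhere. Its state at position $i\geq0$ is $\pi(i)$, and its suffix from that position is $\pi[i,\infty]$. Suffixes of tuples of paths are taken componentwise.

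\subsection{Syntax}

Formulas are built from propositions $a$ and path variables $\pi$:
\[
\varphi ~::=~ a_\pi ~\mid~ \neg\varphi ~\mid~ \varphi\vee\varphi ~\mid~ \X\varphi ~\mid~ \varphi\U\varphi ~\mid~ \exists\pi.\,\varphi .
\]
The duals of $\vee$, $\U$, $\exists$ are $\wedge$, $\R$, $\forall$. The operators $\F$, $\G$, $\to$, $\leftrightarrow$, and $\oplus$ (exclusive or) are the usual abbreviations. A \emph{specification} is obtained by Boolean connectives from closed formulas that start with a quantifier. Using the duals, we can push all negations to the atoms, which gives the \emph{negation normal form} (NNF).

\subsection{Semantics}

Rename the variables so that the $m$-th quantifier on each branch of the syntax tree binds $\pi_m$. A subformula below $m$ quantifiers is evaluated on a tuple of paths $\Pi=\langle\pi_0,\dots,\pi_m\rangle$. The Boolean cases are as usual, and
\[
\begin{array}{lcl}
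\Pi\models a_{\pi_j} &\text{iff}& a\text{ is in the first label of }\pi_j,\\[2pt]
\Pi\models\X\psi &\text{iff}& \Pi[1,\infty]\models\psi,\\[2pt]
\Pi\models\psi_1\U\psi_2 &\text{iff}& \text{for some $i$, }\Pi[i,\infty]\models\psi_2\text{ and }\Pi[j,\infty]\models\psi_1\text{ for all }j<i,\\[2pt]
\Pi\models\exists\pi_{m+1}.\,\psi &\text{iff}& \Pi+\pi\models\psi\text{ for some path $\pi$ with }\pi(0)=\pi_m(0),
\end{array}
\]
where $\Pi+\pi$ appends $\pi$ to $\Pi$. For a specification $\varphi$, we write $K\models\varphi$ if $\langle\pi_0\rangle\models\varphi$ for a path $\pi_0$ from $s_0$. This path only supplies the start state of the outermost quantifiers, so its choice does not matter.

\section{Related proofs}
\label{sect:related}

\subsection{Upper Bounds}

The proofs in~\cite{FRS13,CFKMRS14} encode the system and the specification in QPTL and invoke the bound of~\cite{SVW87} for prenex formulas. The closest direct proof is the later algorithm of Finkbeiner, Rabe, and S\'anchez~\cite{FRS15}. It translates formulas into alternating B\"uchi automata, removes alternation at quantifiers by the Miyano--Hayashi construction~\cite{MH84}, and complements at negated quantifiers. Bozzelli, Maubert, and Pinchinat~\cite{BMP15} treat past operators and a finer measure of alternation, using two-way alternating automata.

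Our proof needs neither a prenex form nor alternating automata, and one construction takes the place of both alternation removal and complementation. The ingredients are classical. Automata that report the truth of a formula at every position are the \emph{temporal testers} of Kesten and Pnueli~\cite{KP05}, and our constructions for next and until are the standard ones. The proof of Lemma~\ref{lem:ramsey} is B\"uchi's Ramsey argument~\cite{Buc62,SVW87}, with an automaton on pairs of semigroup elements of the kind found in~\cite{PP04}. The unambiguous automata of Carton and Michel~\cite{CM03} are a related and stronger normal form. The saving comes from a one-sided form of tester that is preserved by path quantification.

\subsection{Lower Bounds}

The lower bounds in~\cite{FRS13,CFKMRS14} are inherited from~\cite{SVW87}, which uses Stockmeyer's yardsticks~\cite{Sto74}. Later versions of that construction appear in~\cite{LM14,Rab16,HNP18}. A yardstick formula says that two marked positions lie at a prescribed distance. To build the next yardstick, one divides the interval between two end points into blocks, sets the first block to zero, increments from block to block, and requires the last block, and no earlier one, to hold the maximal value.

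We keep Stockmeyer's idea of running a binary counter with the help of the previous level. Periodic delimiters produced by a cyclic counter have also been used before, by Gabelaia et al.~\cite{GKKWZ05} for spatio-temporal logics; see also~\cite{HV89}. Our simplification is to make ``is a residue class'' the induction hypothesis, leaving both the phase and the value of the counter free. The hypothesis itself then supplies the blocks, and the conditions on the end points and on the first and last block disappear. Only the increment remains.

\section{Model Checking}
\label{sect:mc}

Let $g(0,n)=n$ and $g(k+1,n)=2^{g(k,n)}$. The class $k$-EXPSPACE is the union of the classes $\NSPACE(g(k,\rho(n)))$ over all polynomials $\rho$. By Savitch's theorem, deterministic machines give the same class. In particular, $0$-EXPSPACE is PSPACE.

\begin{definition}[Alternation Depth]
\label{def:depth}
On a branch of the syntax tree of a formula in NNF, count the changes of type between consecutive quantifiers, and add the number of operators $\U$ and $\R$ that have a quantifier in their scope. The \emph{alternation depth} of the formula is one more than the largest such count.
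\end{definition}

The wording in~\cite{FRS13} does not explicitly exempt quantifier-free occurrences of $\U$ and $\R$. We return to this point in a remark after the proof.

\begin{theorem}[Finkbeiner, Rabe, and S\'anchez]
\label{thm:main}
Fix $k\geq1$. Deciding whether $K\models\varphi$, for specifications $\varphi$ of alternation depth at most $k$, is
\begin{enumerate}
\item[(a)] in $\NSPACE\big(g(k-1,\,O(|\varphi|\log|K|))\big)$, and
\item[(b)] hard for $(k-1)$-EXPSPACE under polynomial-time reductions, even for prenex specifications and a fixed structure with two states.
\end{enumerate}
\end{theorem}

In terms of the formula, the problem is therefore complete for $\NSPACE(g(k-1,O(|\varphi|)))$. This is the statement of~\cite{FRS13}, where the constant is left implicit; in~\cite{CFKMRS14} it appears as the base of the tower. For $k=1$, part~(a) gives PSPACE in general and NLOGSPACE for each fixed formula.

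\subsection{The Upper Bound}

We read a tuple of paths as an infinite word whose letters are tuples of labeled states. An \emph{automaton} has finitely many states and finitely many \emph{colors}. Each transition reads a letter, outputs a bit, and carries a set of colors. A run may start in any state, and it is \emph{fair} if every color occurs on it infinitely often. The \emph{width} of an automaton is the number of bits in a state plus the number of colors.

\begin{definition}[Testers]
An automaton is a \emph{semi-tester} for $\psi$ if it has a fair run on every tuple of paths $\Pi$ and, for all $\Pi$ and $i$,
\[
\Pi[i,\infty]\models\psi \quad\text{iff}\quad \text{some fair run on $\Pi$ outputs 1 at position $i$.}
\]
It is a \emph{tester} if, in addition, all fair runs on the same tuple produce the same outputs.
\end{definition}

\begin{lemma}
\label{lem:product}
Every atom has a tester of width $0$. Moreover:
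\begin{enumerate}
\item[(i)] Semi-testers for $\psi_1,\psi_2$ yield semi-testers for $\psi_1\wedge\psi_2$, $\psi_1\vee\psi_2$, and $\X\psi_1$. These are testers if the given ones are.
\item[(ii)] Testers for $\psi_1,\psi_2$ yield testers for $\neg\psi_1$ and $\psi_1\U\psi_2$.
\item[(iii)] A semi-tester for $\psi$ yields a semi-tester for $\exists\pi_{m+1}.\,\psi$.
\end{enumerate}
In each case the new width exceeds the sum of the given widths by $O(\log|K|)$.
\end{lemma}

\begin{proof}
The value of an atom can be read off the current letter. Below, $b_1,b_2$ are the outputs of the given automata. When we add a bit to the state, $x$ and $x'$ are its values before and after a transition.

(i) For $\wedge$ and $\vee$, run both automata in parallel with disjoint sets of colors, and output $b_1\wedge b_2$ or $b_1\vee b_2$. The fair runs are exactly the pairs of fair runs. For $\X$, add a bit, require $x=b_1$, and output $x'$. This moves the outputs of every run one position to the left.

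(ii) For $\neg$, negate the output. For $\U$, run both testers in parallel, add a bit, output $x$, and require
\begin{equation}
\label{eq:until}
x\leftrightarrow\big(b_2\vee(b_1\wedge x')\big)\ \text{ always},
\qquad
\neg x\vee b_2\ \text{ infinitely often}.
\end{equation}
The second condition takes one new color. The truth values of $\psi_1\U\psi_2$ solve~\eqref{eq:until}, and there is no other solution. Indeed, where the until holds, $x=1$ follows by backward induction from the witnessing position. If the until fails at a position with $x=1$, then $b_2=0$ and $b_1=x'=1$ there. The same situation then arises at the next position, and so forever, against the second condition.

(iii) Add a state of $K$ to the state, and use it to guess a path $\pi$ step by step, \emph{starting anywhere}. Run the given automaton on $\Pi+\pi$. Output 1 at position $i$ if it outputs 1 and $\pi(i)=\pi_m(i)$. Fair runs exist, as any $\pi$ may be guessed. If a fair run outputs 1 at $i$, then $\pi[i,\infty]$ witnesses the quantifier on $\Pi[i,\infty]$. Conversely, given a witness on $\Pi[i,\infty]$, let $\pi$ follow $\pi_m$ before position $i$ and the witness from then on. This is a path with $\pi(i)=\pi_m(i)$, and some fair run on $\Pi+\pi$ outputs 1 at~$i$.
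\end{proof}

The next lemma is the only place where the width grows exponentially.

\begin{lemma}
\label{lem:ramsey}
A semi-tester for $\psi$ of width $w$ yields a tester for $\psi$ of width at most $4^{w+1}+1$.
\end{lemma}

\begin{proof}
Let $A$ be the semi-tester. Summarize a finite nonempty run of $A$ by the tuple $(q,b,J,q')$ of its first state, first output, set of colors seen, and last state. A \emph{profile} is a set of such tuples, and can be written with $2^{2w+1}$ bits. The profile $[v]$ of a finite nonempty word $v$ consists of the summaries of all runs on $v$. Then $[uv]=[u]\cdot[v]$, where
\[
f\cdot e=\{(q,b,J\cup J',q'') \mid (q,b,J,q')\in f,\ (q',b',J',q'')\in e\}.
\]
Call a pair of profiles $(f,e)$ \emph{positive} if some tuple of $f$ with output 1 can be followed by infinitely many tuples of $e$, each starting in the state where the previous one ends, so that every color occurs infinitely often. Suppose that $\Pi=v_0v_1v_2\cdots$ with $[v_0]=f$ and $[v_j]=e$ for all $j\geq1$. Cutting a run into pieces, or gluing pieces into a run, shows that $(f,e)$ is positive iff $A$ has a fair run on $\Pi$ with first output 1. Hence, for such $\Pi$,
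\begin{equation}
\label{eq:positive}
\Pi\models\psi \quad\text{iff}\quad (f,e)\text{ is positive}.
\end{equation}

The tester has the pairs of profiles as its states, and one color. On a letter $\sigma$ it has, for all $f$ and $e$, the transitions
\[
([\sigma]\cdot f,\,e)\longrightarrow(f,e)\quad\text{(uncolored)},
\qquad\qquad
([\sigma],\,e)\longrightarrow(e,e)\quad\text{(colored)}.
\]
A transition outputs 1 iff its source is positive.

Consider a fair run from $(f,e)$, and cut the word after each colored transition. The first piece has profile $f$ and all others have profile $e$, so the first output is correct by~\eqref{eq:positive}. Suffixes of fair runs are fair, so all outputs are correct.

It remains to find a fair run on a given $\Pi$. Map each pair $i<j$ to the profile of the letters at positions $i,\dots,j-1$. Ramsey's theorem gives a factorization $\Pi=v_0v_1v_2\cdots$ into nonempty pieces in which $v_1,v_2,\dots$ have the same profile $e$. At each position take the state $(f,e)$, where $f$ is the profile of the unread part of the current piece. This is a run that takes a colored transition at the end of every piece.
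\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\ell=|\varphi|\log|K|$. We show by induction on $d\leq k$ that every subformula $\chi=\exists\pi.\,\psi$ of depth at most $d$, in the NNF of $\varphi$ or of $\neg\varphi$, has a semi-tester of width at most $w_d$, where $\ell\leq w_d\leq g(d-1,O(\ell))$.

Descend from the root of $\chi$ through $\exists,\wedge,\vee,\X$, and let $\theta$ be a subformula at which the descent stops. It is a literal or starts with $\forall$, $\U$, or $\R$. By Definition~\ref{def:depth}, its outermost quantified subformulas have depth at most $d-1$; for $d=1$ there are none. Each of them, or its negation, has a semi-tester by induction, and hence a tester by Lemma~\ref{lem:ramsey}. Parts~(i) and~(ii) of Lemma~\ref{lem:product} now give a tester for $\theta$, and parts~(i) and~(iii) give a semi-tester for $\chi$. Its width is $O(\ell)$ if $d=1$, and otherwise at most
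\[
O(\ell)+|\varphi|\,(4^{w_{d-1}+1}+1)\;\leq\;2^{O(w_{d-1})}\;\leq\;g(d-1,O(\ell)).
\]

The same induction shows that its transitions can be recognized in space $O(w_d)$. Labels need only record the atoms of $\varphi$, so a letter takes $O(\ell)$ bits. Given the letter, states, and colors of a transition, the constructions of Lemma~\ref{lem:product} leave only one output bit per subformula and one label per quantifier to be searched for, again $O(\ell)$ bits in all. For a component from Lemma~\ref{lem:ramsey}, we compute $[\sigma]$ by listing the transitions of the smaller automaton, multiply two profiles, and test positivity by a graph search. This takes space $2^{O(w_{d-1})}$.

Finally, $\varphi$ is a Boolean combination of closed formulas $\chi=\exists\pi.\,\psi$ of depth at most $k$. We have $K\models\chi$ iff the semi-tester for $\chi$ has a fair run with first output 1 on some path from $s_0$. Such a run exists iff the product with $K$ contains a lasso that starts at $s_0$ with output 1 and whose loop carries every color. We guess the lasso step by step, storing the current state, the first state of the loop, and the colors seen on the loop. This takes space $O(w_k)$. Closure of nondeterministic space under complement lets us evaluate the Boolean combination within the same bound.
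\end{proof}

\subsection{The Lower Bound}

As in~\cite{FRS13}, let $K$ have two states $s_0,s_1$ and all four transitions, with a proposition $p$ true only in $s_1$. For a path variable $x$, we abbreviate the formula $\X p_x$ by $x$. We write $\alpha_i$ for the truth value of a quantifier-free formula $\alpha$ at position $i$. A path $x$ from $s_0$ is then just an arbitrary bit sequence $x_0x_1\cdots$, which we call a \emph{track}.

No quantifier below occurs in the scope of a temporal operator. All quantifiers therefore range over all tracks and can be moved to the front by the usual rules. We call a formula $\mathsf E_j$ (respectively $\mathsf A_j$) if this can be done with $j$ alternating, possibly empty, blocks, the first of them existential (respectively universal).

A \emph{ruler of period $N$} is a track whose ones, called \emph{marks}, are at the positions $a,a+N,a+2N,\dots$ for some $0\leq a<N$. Given $n\geq2$, let $N_0=n$ and $N_{j+1}=N_j2^{N_j}$, so that $N_j\geq g(j,n)$. We start from
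\[
\Ruler_0(r)=\Big(\bigvee_{0\leq i<n}\X^ir\Big)\wedge\G\Big(r\to\big(\X^nr\wedge\bigwedge_{0<i<n}\X^i\neg r\big)\Big),
\qquad
\Shift_0(\alpha,\beta)=\G(\alpha\leftrightarrow\X^n\beta).
\]
With fresh bound variables and the abbreviation $\gamma=\X(c\U r)$, the recursion is
\begin{align*}
\Ruler_{j+1}(z)&=\exists r.\,\exists c.\ \Ruler_j(r)\wedge\Shift_j(c\oplus\gamma,\,c)\wedge\G\big(z\leftrightarrow(r\wedge c\wedge\gamma)\big),\\
\Shift_{j+1}(\alpha,\beta)&=\forall z.\ \Ruler_{j+1}(z)\to\G\Big(z\to\big(\alpha\leftrightarrow\X(\neg z\U(z\wedge\beta))\big)\Big).
\end{align*}
For fixed $j$, these formulas can be written down in time polynomial in $n+|\alpha|+|\beta|$.

\begin{lemma}
\label{lem:ruler}
Let $j\geq0$, and let $\alpha,\beta$ be quantifier-free.
\begin{enumerate}
\item[(i)] $\Ruler_j(r)$ is $\mathsf E_j$, and it holds iff $r$ is a ruler of period $N_j$.
\item[(ii)] $\Shift_j(\alpha,\beta)$ is $\mathsf A_j$, and it holds iff $\beta_{i+N_j}=\alpha_i$ for all $i\geq0$.
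\end{enumerate}
\end{lemma}

\begin{proof}
The case $j=0$ is immediate. Assume both claims for $j$, and put $N=N_j$. The formula $\Ruler_{j+1}$ places existential quantifiers before a conjunction of $\mathsf E_j$ and $\mathsf A_j$ formulas, so it is $\mathsf E_{j+1}$. It occurs negatively in $\Shift_{j+1}$, which is therefore $\mathsf A_{j+1}$.

(i) Let $r$ be the ruler of period $N$ with first mark $a$. From position $a$ on, its marks cut $c$ into blocks of $N$ bits. Read these as numbers $v_0,v_1,\dots$, most significant bit first. The formula $\gamma$ holds at a position iff all later bits of its block are 1, that is, iff adding 1 to the block flips this bit. On the positions $i\geq a$, the condition $c_{i+N}=c_i\oplus\gamma_i$ expressed by $\Shift_j$ thus says exactly that
\[
v_{t+1}\equiv v_t+1\pmod{2^N}\qquad\text{for all }t.
\]
On the positions $i<a$ it can always be met by choosing $c_{a-1},\dots,c_0$ in this order, since $\gamma_i$ depends only on later positions. So every choice of $a<N$ and $v_0<2^N$ occurs.

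The last conjunct says that $z$ marks the starts of the blocks $1\cdots1$. These are the positions $a+tN$ with $t\equiv2^N-1-v_0\pmod{2^N}$. They form the ruler of period $N2^N$ with first mark $a+(2^N-1-v_0)N$. As $a$ and $v_0$ vary, this first mark takes every value below $N2^N$.

(ii) The formula $\X(\neg z\U(z\wedge\beta))$ gives the value of $\beta$ at the next mark of $z$. By~(i), $\Shift_{j+1}(\alpha,\beta)$ therefore says that $\alpha_i=\beta_{i+N_{j+1}}$ whenever $i$ is a mark of a ruler of period $N_{j+1}$. Every position is such a mark.
\end{proof}

For example, $N=2$, $a=1$, and $v_0=2$ give the ruler of period 8 with first mark 3:
\[
\begin{array}{r@{\quad}c|c|c|c|c|c|c|c}
r: & 0&10&10&10&10&10&10&\cdots\\
c: & 1&10&11&00&01&10&11&\cdots\\
z: & 0&00&10&00&00&00&10&\cdots
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
A language in $(k-1)$-EXPSPACE is decided by a deterministic one-tape machine $M$ with the following conventions. The input $u$, which we may assume nonempty, stands in the cells $1,\dots,|u|$. The head starts on cell 1 and stays within the cells $1,\dots,g(k-1,\rho(|u|))$, for a polynomial $\rho$ with $\rho(|u|)\geq|u|$. A halting configuration repeats forever. Put $n=\rho(|u|)+2$ and $N=N_{k-1}$. Since $N\geq g(k-1,\rho(|u|))+2$, the cells $0$ and $N-1$ are blank and never visited.

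Encode the content of a cell, including the control state if the head is there, by a fixed number $m$ of bits. The next content of a cell is a function $F$ of the present contents of its left neighbor, itself, and its right neighbor. Let $C_t$ list the cells $0,\dots,N-1$ at time $t$. Every $C_t$ starts and ends with a blank, so the concatenation $h=C_0C_1C_2\cdots$ satisfies
\begin{equation}
\label{eq:step}
h_{i+N+1}=F(h_i,h_{i+1},h_{i+2})\qquad\text{for all }i\geq0,
\end{equation}
also across the borders between configurations. The prefix $h_0\cdots h_N$, which is $C_0$ followed by a blank, and the recurrence~\eqref{eq:step} determine $h$.

We represent $h$ by tracks $h^1,\dots,h^m$. There are Boolean formulas $\mathit{init}^i$, $\blank$, and $\mathit{accept}$ over these tracks which say that the current symbol is that of cell $i$ in $C_0$, is the blank, or contains an accepting state. The $b$-th bit of the right side of~\eqref{eq:step} is given by a Boolean formula $F^b$ over the tracks and their shifts by $\X$ and $\X\X$. The sizes of these formulas are bounded in terms of $M$ alone. Let
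\begin{align*}
\varphi_u=\exists r.\,\exists h^1\dots\exists h^m.\ \ &\Ruler_{k-1}(r)\wedge r\\
{}\wedge{}&\Big(\bigwedge_{i=0}^{|u|}\X^i\mathit{init}^i\Big)\wedge\X^{|u|+1}\big(\blank\U(\blank\wedge r)\big)\\
{}\wedge{}&\Big(\bigwedge_{b=1}^m\Shift_{k-1}(F^b,\X h^b)\Big)\wedge\F\,\mathit{accept}.
\end{align*}
By Lemma~\ref{lem:ruler}, the first line says that $r$ marks exactly the multiples of $N$. The second line then says that $h_0\cdots h_N$ is $C_0$ followed by a blank, and the $\Shift$ conjuncts express~\eqref{eq:step}. The computation of $M$ is the one sequence that meets these conditions. Hence $K\models\varphi_u$ iff $M$ accepts $u$. The formula $\varphi_u$ is $\mathsf E_k$, so it has a prenex form of alternation depth at most $k$, and this is computable from $u$ in polynomial time.
\end{proof}

\paragraph*{A Remark on the Alternation Depth}
Counting more occurrences of $\U$ and $\R$ than Definition~\ref{def:depth} does can only raise the depth, so part~(a) holds for every such convention. The reduction in~\cite{FRS13} assigns depth $k$ to prenex formulas with $k$ blocks whose quantifier-free part uses $\X$, $\F$, and $\G$. Part~(b) holds for this class too. In the prenex form of $\varphi_u$, replace each explicit until $\alpha\U\beta$ by a fresh track $x$, subject to
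\[
D=\G\big(x\leftrightarrow(\beta\vee(\alpha\wedge\X x))\big)\wedge\G\F(\neg x\vee\beta).
\]
As shown for~\eqref{eq:until}, the truth values of $\alpha\U\beta$ are the only solution of $D$. So $x$ can join the innermost block, as $\exists x.\,D\wedge\cdots$ or as $\forall x.\,D\to\cdots$. Some exemption for $\F$ and $\G$ is needed for the theorem itself. Without it, depth~1 would allow no temporal operator but $\X$, and guessing finite prefixes of the paths would put that case in $\mathrm{P}^{\mathrm{NP}}$.

\section{Conclusions and Open Problems}
\label{sect:conclusions}

We have proved both bounds on HyperCTL model checking, for every alternation depth and for quantifiers in arbitrary positions, without passing through another logic. In each direction, one step accounts for the cost of an alternation. In the algorithm it is the passage from a semi-tester to a tester. In the reduction it is the universal quantifier that turns rulers into a shift.

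The profiles of Lemma~\ref{lem:ramsey} were chosen for the brevity of the proof, and we leave open whether a more economical version of that lemma makes the algorithm useful in practice. We have also not examined whether semi-testers give an equally short proof of the bounds of~\cite{BMP15} for the logic with past operators.

\begin{thebibliography}{99}
\small

\bibitem{BMP15} L.~Bozzelli, B.~Maubert, and S.~Pinchinat. Unifying hyper and epistemic temporal logics. In \emph{FoSSaCS}, 2015. arXiv:1409.2711.

\bibitem{Buc62} J.~R. B\"uchi. On a decision method in restricted second order arithmetic. In \emph{Logic, Methodology and Philosophy of Science}. Stanford University Press, 1962.

\bibitem{CM03} O.~Carton and M.~Michel. Unambiguous B\"uchi automata. \emph{Theoretical Computer Science}, 297, 2003.

\bibitem{CFKMRS14} M.~R. Clarkson, B.~Finkbeiner, M.~Koleini, K.~K. Micinski, M.~N. Rabe, and C.~S\'anchez. Temporal logics for hyperproperties. In \emph{POST}, 2014. arXiv:1401.4492.

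\bibitem{CS10} M.~R. Clarkson and F.~B. Schneider. Hyperproperties. \emph{Journal of Computer Security}, 18(6), 2010.

\bibitem{FRS13} B.~Finkbeiner, M.~N. Rabe, and C.~S\'anchez. A temporal logic for hyperproperties. arXiv:1306.6657, 2013.

\bibitem{FRS15} B.~Finkbeiner, M.~N. Rabe, and C.~S\'anchez. Algorithms for model checking HyperLTL and HyperCTL*. In \emph{CAV}, 2015.

\bibitem{GKKWZ05} D.~Gabelaia, R.~Kontchakov, A.~Kurucz, F.~Wolter, and M.~Zakharyaschev. Combining spatial and temporal logics: Expressiveness vs.\ complexity. \emph{Journal of Artificial Intelligence Research}, 23, 2005. arXiv:1110.2726.

\bibitem{HV89} J.~Y. Halpern and M.~Y. Vardi. The complexity of reasoning about knowledge and time. I.~Lower bounds. \emph{Journal of Computer and System Sciences}, 38(1), 1989.

\bibitem{HNP18} P.~Hieronymi, D.~Nguyen, and I.~Pak. Presburger arithmetic with algebraic scalar multiplications. arXiv:1805.03624, 2018.

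\bibitem{Imm88} N.~Immerman. Nondeterministic space is closed under complementation. \emph{SIAM Journal on Computing}, 17(5), 1988.

\bibitem{KP05} Y.~Kesten and A.~Pnueli. A compositional approach to CTL* verification. \emph{Theoretical Computer Science}, 331, 2005.

\bibitem{LM14} F.~Laroussinie and N.~Markey. Quantified CTL: Expressiveness and complexity. \emph{Logical Methods in Computer Science}, 10(4), 2014. arXiv:1411.4332.

\bibitem{MH84} S.~Miyano and T.~Hayashi. Alternating finite automata on $\omega$-words. \emph{Theoretical Computer Science}, 32, 1984.

\bibitem{PP04} D.~Perrin and J.-\'E. Pin. \emph{Infinite Words}. Elsevier, 2004.

\bibitem{Rab16} M.~N. Rabe. \emph{A Temporal Logic Approach to Information-Flow Control}. PhD thesis, Saarland University, 2016.

\bibitem{Ram30} F.~P. Ramsey. On a problem of formal logic. \emph{Proceedings of the London Mathematical Society}, 30, 1930.

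\bibitem{Sav70} W.~J. Savitch. Relationships between nondeterministic and deterministic tape complexities. \emph{Journal of Computer and System Sciences}, 4(2), 1970.

\bibitem{SVW87} A.~P. Sistla, M.~Y. Vardi, and P.~Wolper. The complementation problem for B\"uchi automata with applications to temporal logic. \emph{Theoretical Computer Science}, 49, 1987.

\bibitem{Sto74} L.~J. Stockmeyer. \emph{The Complexity of Decision Problems in Automata Theory and Logic}. PhD thesis, MIT, 1974.

\bibitem{Sze88} R.~Szelepcs\'enyi. The method of forced enumeration for nondeterministic automata. \emph{Acta Informatica}, 26, 1988.

\end{thebibliography}

\end{document}
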